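\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\title{The order of magnitude of the cop-number of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the cop-number of the random graph $G(n,p)$ up to a constant factor, for every $p$ bounded away from $1$. In particular, the logarithmic factor in the upper bound of the zigzag theorem of \L uczak and Pra\l at is needed. Above the connectivity threshold the cop-number is $O(\sqrt{n/\log n})$, and this order is attained. We also show that the giant component has cop-number $o(\sqrt n)$ whenever $np\ge 1+\varepsilon$.
\end{abstract}

\maketitle

\section{Introduction}

The game of cops and robbers is due to Nowakowski and Winkler \cite{NW} and Quilliot \cite{Q}. One player puts $c$ cops on vertices of a finite graph $G$, and the other then puts down a robber. The two sides take turns, cops first. In a turn, every piece of the side to play may cross one edge or stand still. The cops win if one of them ever shares a vertex with the robber. The least $c$ for which they can force this is the \emph{cop-number} $c(G)$; it is additive over components. Meyniel conjectured (see \cite{F}) that $c(G)=O(\sqrt n)$ for connected graphs on $n$ vertices. Erde \cite{E} recently proved the bound $O(n^{3/4}\log n)$, which he reports was found independently by Geneson, and the bound $\sqrt n(\log n)^{O(1)}$ for graphs of polylogarithmic diameter.

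For the random graph $G(n,p)$, write $d=np$. The following results hold with high probability (whp). Bollob\'as, Kun and Leader \cite{BKL} proved the upper bound $O(\sqrt n\log n)$ for $d\ge(2+\varepsilon)\log n$, and the lower bound $d^{-2}n^{1/2-9/(2\log\log d)}$ for $d\to\infty$. \L uczak and Pra\l at \cite{LP} treated $d=n^{\alpha+o(1)}$. Their zigzag theorem gives $\Theta(d^j)$ for $\frac1{2j+1}<\alpha<\frac1{2j}$, and a value between $\Omega(n/d^j)$ and $O(n\log n/d^j)$ for $\frac1{2j}<\alpha<\frac1{2j-1}$. For $\alpha>1/2$ the order is $p^{-1}\log n$, by Bonato, Pra\l at and Wang \cite{BPW}. Pra\l at and Wormald proved Meyniel's bound $O(\sqrt n)$ for $d\ge(1/2+\varepsilon)\log n$ \cite{PW}, and also for random regular graphs \cite{PW2}.

Our aim is to find the true order of magnitude. For $1<d\le n$ let $j$ be the integer with $d^{2j-1}\le n<d^{2j+1}$, and put
\[
\omega=\frac{d^{2j}}n,\qquad L=\log d,\qquad
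F=d^j\,\frac{\log(\omega/L+L/\omega)}{\omega+L}+\frac{nL}{d^{j+1}},\qquad \Phi=\frac Fj .
\]
Let $G^*$ be the largest component of $G(n,p)$. We prove that for every fixed $\varepsilon>0$, whp
\[
c(G^*)=\Theta(\Phi)\qquad\text{if }\ \varepsilon\log n\le d\le(1-\varepsilon)n .
\]
For $1+\varepsilon\le d\le\log n$ we prove that whp
\[
\Omega\Big(\frac{\sqrt n}{\log^7n}\Big)\le c(G^*)\le O\Big(\frac{\sqrt n\,(\log\log n)^2}{\sqrt{\log n}}\Big).
\]
Together these give the order of $c(G(n,p))$ for all $p\le1-\varepsilon$: it is $ne^{-d}+\Phi$ for $d\ge2$, and $n$ for $d\le 2$.

Here are some special cases. For $\frac1{2j}<\alpha<\frac1{2j-1}$ we get $\Theta(n\log n/d^j)$, which closes the gap in the zigzag theorem. At a peak $d=n^{1/(2j)}$, with $j$ fixed, we get $\Theta(\sqrt n\log\log n/\log n)$. We always have $\Phi=O(\sqrt{n\log d}/\log n)$, so the largest order above the connectivity threshold is $\sqrt{n/\log n}$. It is attained at $d=\sqrt{n\log n}$. (The estimate $\Theta(p^{-1}\log n)$ is sometimes quoted for all $p\ge2\log n/\sqrt n$, for instance in \cite{PW}. The formula shows that it fails at the bottom of that range.)

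Section 2 contains the tools for the two players. For the robber we fix a strategy of the cops and count the walks that evade it. Weighted counts of non-backtracking walks were used for lower bounds in \cite{BKL} and \cite{BHMS}. Our induction is of Golod--Shafarevich type, in the style of Rosenfeld \cite{R}. The cops first thin out the robber's escape routes, as in \cite{PW}, and then close the remaining ones by the Hall-type argument of \cite{BKL,LP}. They gain over these strategies in two ways. A cop whom the robber avoids goes home and is used again, which gives the factor $1/j$. Also, a cop can choose his first step so as to threaten several routes at once. In Section 3 we apply these tools to random graphs, and Section 4 lists what remains open.

\section{Strategies}

We write $B(U,i)$ and $S(U,i)$ for the sets of vertices at distance at most $i$ and exactly $i$ from $U$. A subscript indicates that distances are taken in a subgraph. We use Chernoff's bounds in the following form (see \cite[Chapter 2]{JLR}).

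\begin{lemma}\label{chernoff}
Let $X$ be binomial with mean $\mu$, and let $\tau,\theta>0$. Each of the inequalities
\[
\sqrt X\le\sqrt\mu+\sqrt\tau,\qquad \sqrt X\ge\sqrt\mu-\sqrt{2\tau},\qquad \theta X\le(e^\theta-1)\mu+\tau
\]
fails with probability at most $e^{-\tau}$.
\end{lemma}

\subsection{The robber's strategy}

Give the pairs of vertices distinct powers of two as weights. Call the lightest of the shortest paths between two vertices \emph{canonical}. Subpaths of canonical paths are canonical, and the canonical paths from a vertex form a breadth-first tree.

In a connected graph the initial position of the cops is irrelevant, so let them all start at a vertex $x$. Fix a strategy for them, a vertex $v_0$ and an integer $\ell\ge1$. Given a walk $v_0v_1\dots$, let the robber enter the game at $v_\ell$ and follow the walk from there. For $s\ge\ell$ let $C_s$ be the position of the cops after their reply to $v_s$. For $s<\ell$ let $C_s$ be their initial position. Call $v_0\dots v_t$ \emph{safe} if it is non-backtracking, all its subwalks of length at most $\ell$ are canonical paths, and
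\[
v_{s+\ell}\notin B(C_s,\ell)\qquad(0\le s\le t-\ell).
\]
A robber who follows a safe walk is not caught. Let $a_t$ be the number of safe walks of length $t$. Let $b_{t+1}$ be the number of their non-backtracking one-step extensions that are not safe.

\begin{theorem}\label{robber}
Let $G$ be connected, let $0\le k<\ell$ be integers, and let $d>1$, $\kappa\ge1$ and $\alpha,\gamma,\eta,\lambda\ge0$. Suppose that
\begin{itemize}
\item[(a)] $|B(v,i)|\le\kappa d^i$ for all $v$ and $i$;
\item[(b)] $|B_{G-u}(v,k+1)|-1\ge d|B_{G-u}(v,k)|-\eta d^{k+1}$ for every edge $uv$;
\item[(c)] $|S(v_0,\ell+k)\setminus B(x,\ell+k)|\ge d^{\ell+k}/4$;
\item[(d)] $b_{t+1}\le\alpha d\,a_t+\gamma d^{\ell+1}a_{t-\ell}$ for all $t\ge\ell$ and every strategy of $c$ cops.
\end{itemize}
Put $K'=4\kappa^3e^{\lambda k}$. Put $K=1$ if $k=0$, and $K=K'$ otherwise. If
\begin{equation}\label{cond}
K(\alpha+\eta)+K'\gamma e^{\lambda\ell}\le1-e^{-\lambda},
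\end{equation}
then $c(G)>c$.
\end{theorem}

\begin{proof}
Fix a strategy of $c$ cops. Let $h(u,v)=d^{-k}|B_{G-u}(v,k)|\le\kappa$, and let $W_t$ be the sum of $h(v_{t-1},v_t)$ over the safe walks of length $t$. If $z$ lies in the set in (c), then the first $\ell$ steps of the canonical path from $v_0$ to $z$ form a safe walk, and $z$ is counted in its weight. Hence $W_\ell\ge d^\ell/4$.

Put $\rho=de^{-\lambda}$. We prove by induction that $W_{t+1}\ge\rho W_t$ for $t\ge\ell$. It follows that there is an infinite safe walk, so the strategy does not win.

The induction hypothesis implies
\begin{equation}\label{as}
a_s\le4\kappa^2e^{\lambda k}\rho^{s-t}W_t\qquad(0\le s\le t).
\end{equation}
Indeed, the last $k$ steps of a safe walk are determined by their ends, so $a_s\le d^kW_{s-k}$ for $s\ge\ell+k$. For $s<\ell+k$ we have $a_s\le\kappa^2d^s\le4\kappa^2d^{s-\ell}W_\ell$.

The balls $B_{G-v}(w,k)$, over the neighbours $w\ne u$ of $v$, cover $B_{G-u}(v,k+1)\setminus\{v\}$. So (b) gives $\sum_wh(v,w)\ge dh(u,v)-\eta d$, and therefore
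\[
W_{t+1}\ge dW_t-\eta d\,a_t-(\max h)\,b_{t+1}.
\]
If $k=0$ then $h\equiv1$ and $a_t=W_t$. In either case, (d) and \eqref{as} give
\[
W_{t+1}\ge dW_t\big(1-K(\alpha+\eta)-K'\gamma e^{\lambda\ell}\big)\ge\rho W_t. \qedhere
\]
\end{proof}

\subsection{The cops' strategy}

The first lemma is a folklore observation.

\begin{lemma}\label{chase}
Let $G$ be connected. Suppose that $c$ cops can catch any robber who has to move at every turn and may not backtrack. Then $c(G)\le c+1$.
\end{lemma}

\begin{proof}
The extra cop maintains a walk from himself to the robber, and moves one step along it at each turn. When the robber moves, his step is appended to the walk, unless it retraces the last edge, in which case that edge is deleted. Over a full turn the walk never gets longer, and it gets shorter after a pause or a deletion. Every backtrack involves a deletion. So a robber who is never caught pauses or backtracks only finitely often. Whenever he does so, the other cops return to their starting places and begin again.
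\end{proof}

The next lemma is a version of the Hall-type argument in \cite{BKL,LP,PW}.

\begin{lemma}\label{hall}
Let $G$ have $n$ vertices, with $n$ large, and let $Q\subseteq V(G)$. Suppose that $|B(U,r)|\ge\min\{|U|d^r,n\}/\Lambda$ for all $U\subseteq Q$, and that $100\Lambda(1+n/d^r)\log n\le c\le n$. Then at most $2c$ cops can be placed so that they can occupy any given set of at most $c/(2\Lambda)$ vertices of $Q$ within $r$ moves.
\end{lemma}

\begin{proof}
Put a cop on each vertex independently with probability $c/n$, and let $s_0=\lceil n/d^r\rceil$. For $U\subseteq Q$ with $|U|\le s_0$, the expected number of cops in $B(U,r)$ is at least $100|U|\log n$. If $|U|=s_0$, it is at least $c/\Lambda$. Apply Lemma \ref{chernoff} with $\tau=3|U|\log n$. With positive probability there are at most $2c$ cops, and each of these sets $B(U,r)$ contains at least half its expected number. Then Hall's condition holds for all subsets of $Q$ of size at most $c/(2\Lambda)$.
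\end{proof}

The last lemma describes the choice made by a single cop. The sets $R_b$ will be the regions he can reach through his possible first steps.

\begin{lemma}\label{choice}
Let $P_1,\dots,P_m,R_1,\dots,R_D$ be disjoint sets with $|P_i|\le N$ and $|R_b|=\rho$. Join each vertex of $\bigcup P_i$ to each vertex of $\bigcup R_b$ independently with probability $p$, and put $q=1-(1-p)^{N\rho}$. There is a randomized rule that picks an index $b$ and at most one vertex from each $P_i$, every picked vertex having a neighbour in $R_b$, such that each vertex of $\bigcup P_i$ is picked with the same probability $\mu/(mN)$, where
\[
m\ge\mu\ge m\max\big\{q,\ \tfrac12\min\{1,Dq^m\}\big\}.
\]
\end{lemma}

\begin{proof}
Add dummy vertices, with independent random edges, to make every $|P_i|$ equal to $N$. Choose $b$ uniformly among the indices for which $R_b$ sends an edge to the most sets $P_i$. In each such $P_i$ pick a uniformly random vertex with a neighbour in $R_b$. By symmetry, all vertices are equally likely to be picked. The expected number $\mu$ of picked vertices is the mean of the maximum of $D$ independent $\mathrm{Bin}(m,q)$ variables. This is at least $mq$, and at least $m(1-(1-q^m)^D)$.
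\end{proof}

\section{Random graphs}

Fix $\varepsilon>0$ and let $G=G(n,p)$. Implied constants depend only on $\varepsilon$, and $n$ is large. Until Corollary \ref{all} we assume that $1+\varepsilon\le d\le n^{2/3}$. Then
\[
j=\Theta(\log n/L),\qquad 1/d<\omega\le\min\{d,n^{1/3}\},\qquad n^{1/3}\le d^j\le n^{2/3}.
\]
Whp every component other than $G^*$ has $O(\log n)$ vertices \cite{JLR}. For large constants $\kappa_0$ and $\kappa_1$, put
\[
\kappa=\kappa_0\Big(1+\frac{\log n}d\Big),\qquad \eta_i=\kappa_1\sqrt{\frac{\kappa\log n}{d^{i+1}}}+n^{-1/4}.
\]
Note that $\kappa=O(1)$ if $d\ge\varepsilon\log n$. We begin with the growth of balls. Breadth-first searches are run with a queue, in the order of the vertex labels.

\begin{lemma}\label{balls}
With probability $1-o(1/n)$ the following hold.
\begin{itemize}
\item[(i)] $|B(v,i)|\le\kappa d^i$ for all $v$ and $i$.
\item[(ii)] If $|U|\le2$, then a breadth-first forest from $U$ omits $O(\kappa^2d^{2i}/n+\log n)$ of the edges meeting $B(U,i-1)$, and $O(\kappa^2d^{2i+1}/n+\log n)$ of the edges inside $B(U,i)$.
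\item[(iii)] Run the search from any vertex, in $G$ or in any $G-u$, to a depth $H$ with $\kappa d^H\le n^{0.7}$. Let $Z_i(y)$ be the number of descendants of $y$ that lie $i$ levels below it. If $i\le i'\le H-\mathrm{depth}(y)$, then $|Z_{i'}(y)/d^{i'}-Z_i(y)/d^i|\le\eta_i$.
\item[(iv)] If $|S(U,i)|\ge|U|\log^2n$, $i\le i'$ and $\kappa|U|d^{i'}\le n/\log n$, then $|S(U,i')|\ge d^{i'-i}|S(U,i)|/2$. For one set $U$ fixed in advance, the first condition may be replaced by $|S(U,i)|\ge\log^2n$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $b$ vertices have been discovered and that we process the next $z$ vertices of the queue. The number $z'$ of new vertices is $\mathrm{Bin}(n-b,1-(1-p)^z)$. So with probability at least $1-2e^{-\tau}$,
\begin{equation}\label{step}
\sqrt{dz}\Big(1-\frac{b+dz}n\Big)-\sqrt{2\tau}\le\sqrt{z'}\le\sqrt{dz}+\sqrt\tau .
\end{equation}
The descendants of a vertex at a given level are consecutive in the queue. With $\tau=6\log n$, we may therefore assume \eqref{step} for all such sets in all the searches in (iii), at any depth, and for the spheres around the fixed set in (iv). With $\tau=6|U|\log n$ we may assume it for the spheres around every set $U$.

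For (i), divide the upper bound in \eqref{step} by $d^{(i+1)/2}$ and sum over the levels. This gives $\sqrt{|S(v,i)|/d^i}\le1+O(\sqrt{\log n/d})$.

For (iii), combining \eqref{step} with (i) gives
\[
|Z_{i+1}(y)-dZ_i(y)|=O\big(\sqrt{\kappa d^{i+1}\log n}+\kappa d^{i+1}n^{-0.3}\big).
\]
Divide by $d^{i+1}$ and sum.

For (iv), sum the lower bounds in the same way. The relative errors $(b+dz)/n$ add up to $O(1/\log n)$. The additive errors add up to $O(\sqrt{\tau/d^i})$, which is $o(\sqrt{|S(U,i)|/d^i})$.

For (ii), the number of omitted edges does not depend on the choice of forest. Condition on the forest found by the search. Omitted edges join pairs that the search never examined, and these pairs are independent edges with probability $p$. By (i), the numbers of relevant pairs are at most $4\kappa^2d^{2i-1}$ and $4\kappa^2d^{2i}$. Now apply Lemma \ref{chernoff}.
\end{proof}

Next we bound the number of the robber's routes that the cops can block in one move. We sum over all possible moves of the robber. In this way the $n^c$ choices for the position of the cops are paid for once, and not once for each of his moves.

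\begin{lemma}\label{threat}
Let $d\ge\varepsilon\log n$, and let integers $\ell,c\ge1$ and reals $\beta,\theta>0$, $0<f\le1$ be given. Whp, if $|B(C,\ell)|\le\beta n$ for every position $C$ of $c$ cops, then the following holds.

Take any vertex $v$, any position $C$, and any $A\subseteq S(v,\ell)\setminus B(C,\ell)$. For each neighbour $u$ of $v$, take any position $C_u$ reachable from $C$ in one move. Let $u(a)$ be the second vertex of the canonical path from $v$ to $a$. Then the number $X$ of edges $ay$ with $a\in A$ and $y\in B(C_{u(a)},\ell)\setminus B(v,\ell)$ satisfies
\[
\theta X\le\big((e^\theta-1)\beta d+\log(\kappa/f)\big)|A|+fd^\ell+O(cdL).
\]
\end{lemma}

\begin{proof}
Fix $v$ and reveal all pairs meeting $B(v,\ell-1)$. This determines $S(v,\ell)$ and the vertices $u(a)$. Fix $A\subseteq S(v,\ell)$, and reveal all remaining pairs except those between $A$ and $V(G)\setminus B(v,\ell)$. Now $G-A$ is known. By Lemma \ref{balls}(i) we may assume that $|S(v,\ell)|\le\kappa d^\ell$ and that the revealed graph has maximum degree at most $\kappa d$.

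If $A$ misses $B(C,\ell)$, then $A$ is at distance at least $\ell$ from every $C_u$. Hence the moves from $C$ to $C_u$ are made in $G-A$, and $B(C_u,\ell)\setminus A=B_{G-A}(C_u,\ell)$. In $G-A$ there are at most $n^c(\kappa d+1)^{c\kappa d}=e^{O(cdL)}$ choices of $C$ and $(C_u)$. We need only consider those for which every $B_{G-A}(C_u,\ell)$ has at most $\beta n$ vertices. For each of them, the number of edges in question, defined using these balls, is binomial with mean at most $\beta d|A|$.

Apply the third bound of Lemma \ref{chernoff} with
\[
\tau=|A|\log(\kappa/f)+fd^\ell+\kappa_2cdL,
\]
where $\kappa_2$ is a large constant. Since $\sum_A(f/\kappa)^{|A|}\le e^{fd^\ell}$, a union bound over $v$, $A$ and the positions finishes the proof.
\end{proof}

\begin{theorem}\label{lower}
If $\varepsilon\log n\le d\le n^{2/3}$, then whp $c(G^*)=\Omega(\Phi)$. If $1+\varepsilon\le d\le\log n$, then whp $c(G^*)=\Omega(\sqrt n/\log^7n)$.
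\end{theorem}

\begin{proof}
We apply Theorem \ref{robber} to $G^*$. We take $\ell=j$ or, if $\omega\le L/d$, possibly $\ell=j+1$. Put $\omega_\ell=d^{2\ell}/n$. In both cases $\omega_\ell\le dL$ and $\omega_\ell\le n^{1/3+o(1)}$. Let $k\ge0$ be the least integer with $d^{k+1}\ge\log^{12}n$. Then $k<\ell$.

Condition (a) is Lemma \ref{balls}(i). Summing Lemma \ref{balls}(iii) over the levels $0,\dots,k$ gives (b) with $\eta=O(\eta_k)=O(\log^{-5}n)$. For (c), take any $x\in G^*$ and a fixed set $U$ of $\lceil\log^2n\rceil$ vertices. By parts (iv) and (i) of the lemma, $S(U,\ell+k)\setminus B(x,\ell+k)$ has at least $|U|d^{\ell+k}/4$ vertices. So some $v_0\in U$ satisfies (c). Its component is large, so $v_0\in G^*$.

We turn to (d). Fix a safe walk $\pi=v_0\dots v_s$ with $s=t-\ell$, and put $v=v_s$. The safe walks of length $t$ that begin with $\pi$ have distinct ends. These ends form a set $A\subseteq S(v,\ell)\setminus B(C_s,\ell)$. Extend one of these walks by an edge $ay$, without backtracking. Let $u=u(a)$, and let $C_u$ be the position of the cops corresponding to $\pi u$. The extension can be unsafe for two reasons.
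\begin{itemize}
\item The edge $ay$ is not in the canonical tree of $u$. By Lemma \ref{balls}(ii), there are $O(\kappa^2\omega_\ell+\log n)$ such extensions for each $u$.
\item The edge $ay$ is in that tree, but $y\in B(C_u,\ell)$.
\end{itemize}

Below, $\delta$ is a small positive constant. In each case we choose $f\le1/2$ and define $\lambda$ by $e^{-\lambda\ell}=f$.

\medskip\noindent\emph{The range $d\ge\varepsilon\log n$.} Here $\kappa$ and $k$ are bounded. In our choices below $\lambda=o(1)$ whenever $k>0$, so $K$ and $K'$ are bounded too. By Lemma \ref{balls}(ii), there are $O(\omega_\ell d+\log n)$ extensions of the second kind with $y\in B(v,\ell)$. Lemma \ref{threat} bounds the number of the others. Summing over $\pi$, we obtain (d) with
\begin{align*}
\alpha&=\frac{e^\theta-1}\theta\beta+\frac{\log(\kappa/f)}{\theta d},\\
\gamma e^{\lambda\ell}&=\frac1{\theta d}+O\Big(\frac{cL}{\theta fd^\ell}\Big)+O\Big(\frac{\omega_\ell+\log n}{fd^\ell}\Big).
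\end{align*}
The last term will always be $O(n^{-1/5})$. By Lemma \ref{balls}(i), we may always take $\beta=\kappa cd^\ell/n$. Note also that $\ell=o(d)$.

\emph{Case 1: $\ell=j$ and $\omega\le L$.} Take $f=1/2$, $\theta=\log(1+L/\omega)$ and $c=\lfloor\delta\theta d^j/(jL)\rfloor$. Then $(e^\theta-1)\beta=\kappa cL/d^j$. So the left side of \eqref{cond} is $O(\delta/j)+o(1/j)$, while the right side is $\Omega(1/j)$.

\emph{Case 2: $\omega_\ell\ge L$.} Take $f=\frac12(L/\omega_\ell)^{1/4}$ and $c=\lfloor\delta\lambda n/d^\ell\rfloor$. Then $cL/(fd^\ell)\le16\delta\lambda f^3$. If $\lambda\le10$, take $\theta=1$. The left side of \eqref{cond} is then $O(\delta\lambda)+o(\lambda)$, and the right side is at least $\lambda/11$.

Now suppose that $\lambda>10$. We have $e^\lambda\le1/f\le2d^{1/4}$ and $\ell\le L$. Hence $L=\Omega(\sqrt{\log n})$, $k=0$ and $K=1$. We claim that whp we may take $\beta=1-\frac13e^{-\lambda/2}$.

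Each set $B(C,\ell-1)$ has at most $y_0=\kappa cd^{\ell-1}\le\lambda n/(4d)$ vertices. For a fixed set $Y$ of at most $y_0$ vertices, the number of vertices outside $B(Y,1)$ is binomial with mean at least $(1-o(1))ne^{-\lambda/2}$. It falls below $\frac13ne^{-\lambda/2}$ with probability $\exp(-\Omega(nd^{-1/8}))$. There are only $\exp(O(nL\log n/d))$ sets $Y$, so the claim follows.

Take $\theta=e^{-\lambda}$. Since $e^{2\lambda}\le4\sqrt d$ and $e^\lambda\le n^{1/12+o(1)}$, we have
\[
\alpha\le\beta+(1+o(1))e^{-\lambda},\qquad \gamma e^{\lambda\ell}=(O(\delta)+o(1))e^{-\lambda},\qquad \eta=o(e^{-\lambda}).
\]
The left side of \eqref{cond} is therefore at most $\beta+2e^{-\lambda}\le1-e^{-\lambda}$.

Write $F=F_1+F_2$ for the two terms in the definition of $F$. The two cases with $\ell=j$ give $c(G^*)=\Omega(F_1/j)$. If $\omega\le L/d$, then Case 2 with $\ell=j+1$, where $\omega_\ell>d$, gives $c(G^*)=\Omega(F_2/j)$. If $\omega>L/d$, then $F_2=d^jL/(\omega d)=O(F_1)$. This proves the first assertion.

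\medskip\noindent\emph{The range $d\le\log n$.} Take $\ell=j$ and $f=1/2$. Fix $u$, and fix a cop of $C_u$, standing at $x'$. Consider an extension $ay$ of the second kind with $y\in B(x',\ell)$. It is determined by $y$. We have $y\in S(u,\ell)$, $a\in S(u,\ell-1)$ and $a\notin B(x',\ell-1)$. Also, $y$ has a neighbour $z\in B(x',\ell-1)$.

In a breadth-first forest from $\{u,x'\}$, the vertex $a$ has depth $\ell-1$, and its parent lies in $S(u,\ell-2)$. So if $ay$ belongs to the forest, then $y$ is a child of $a$, and $zy$ does not belong to it. Thus $y$ is an end of an omitted edge meeting $B(\{u,x'\},\ell-1)$. By Lemma \ref{balls}(ii), there are $O(\kappa^2\omega+\log n)$ such vertices $y$.

Hence (d) holds with $\alpha=0$ and $\gamma=O(\kappa c(\kappa^2\omega+\log n)/d^j)$. Now $\kappa=O(\log n/d)$, $\omega\le d$ and $d^j\ge\sqrt{n/d}$. So the left side of \eqref{cond} is $O(\log^{-2}n+c\log^6n/\sqrt n)$. The right side is $\Omega(1/\log n)$, so we may take $c=\lfloor\delta\sqrt n/\log^7n\rfloor$.
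\end{proof}

We now turn to the upper bound. The following lemma will end the chase.

\begin{lemma}\label{close}
There is a $\Lambda$, with $\Lambda=O(1)$ if $d\ge\log^4n$ and $\Lambda=(\log n)^{O(1)}$ otherwise, such that whp the following holds. If $n^{1/4}\le c\le n$ and $cd^{r+1}\ge\Lambda n\log n$, then $O(c)$ cops can be placed in $G^*$ with this property. Suppose that it is their turn, and that they know a set $Y$ of at most $c/\Lambda$ vertices which will contain the robber after $r$ more moves. Then they can catch him.
\end{lemma}

\begin{proof}
Pra\l at and Wormald \cite[Section 3]{PW} show that if $p(n-1)\ge\log^3n$, then whp $|B(U,i)|=\Omega(\min\{|U|d^i,n\})$ for all $U$ and $i$. So for $d\ge\log^4n$, Lemma \ref{hall} with $Q=V(G)$ lets the cops occupy $Y$ in their $r+1$ moves.

Let $d<\log^4n$. We use the fact that connected sets expand (compare \cite{FR}). For $u\le\log^5n$, the expected number of connected sets of size $u$ with fewer than $\sigma du$ outside neighbours is at most
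\[
\binom nuu^{u-2}p^{u-1}\,\mathbb P\big(\mathrm{Bin}(n-u,1-(1-p)^u)\le\sigma du\big)
\le n(ed)^ue^{-du(1-\sigma\log(e/\sigma)-o(1))}.
\]
Since $d-1-\log d=\Omega(d)$, this is $ne^{-\Omega(u)}$ for a small constant $\sigma$. So whp there is no such set with $u_0\le u\le\log^5n$, for some $u_0$ with $\log n\le u_0=O(\log n)$.

Put $i_0=\lceil4\log\log n/(\sigma L)\rceil$. Then $(1+\sigma d)^{i_0}\ge d^{\sigma i_0}\ge\log^4n$ and $d^{i_0}=(\log n)^{O(1)}$. Let
\[
Q=\{y:|B(y,i_0)|\ge\log^3n\}.
\]
A connected set $U$ of size $u_0$ has $|B(U,i_0)|\ge\log^5n$, and so it meets $Q$. Thus the components of $G-Q$ have fewer than $u_0$ vertices.

Any $U\subseteq Q$ has a subset $U'$ of size at least $|U|/(\kappa d^{2i_0})$ whose vertices are more than $2i_0$ apart. Then $|S(U',i)|\ge|U'|\log^2n$ for some $i\le i_0$. By Lemma \ref{balls}(iv), it follows that
\[
|B(U,i')|\ge\min\{|U|d^{i'},n\}/(\log n)^{O(1)}\qquad\text{for all } i'.
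\]
So Lemma \ref{hall} applies to $Q$. In $r+1$ moves the cops occupy $Y\cap Q$ and all outside neighbours of the components of $G-Q$ that meet $Y$. These are $O(\kappa du_0|Y|)$ vertices. The robber is then caught or confined to fewer than $u_0$ vertices, which $u_0$ further cops can fill.
\end{proof}

\begin{theorem}\label{upper}
If $\varepsilon\log n\le d\le n^{2/3}$, then whp $c(G^*)=O(\Phi)$. If $1+\varepsilon\le d\le\log n$, then whp $c(G^*)=O(\sqrt n(\log\log n)^2/\sqrt{\log n})$.
\end{theorem}

\begin{proof}
For $\varepsilon\log n\le d\le\log n$ the second assertion follows from the first. If $d<\varepsilon\log n$, call $G$ \emph{very sparse}. In that case only, redefine $j$ as the largest integer with $\kappa d^{2j}\le n$, and put $\omega=d^{2j}/n$ and $F=\sqrt{\kappa n}\log\log n$.

Let $A_0$ be a large constant, let $\zeta=(d\log n)^{-A_0}$, and let $k$ be the least integer with $d^k\ge\zeta^{-4}$. Call $G$ \emph{dense} if $d>n^{1/(10^4A_0)}$, and \emph{sparse} otherwise. At \emph{time} $t$ the robber has made $t$ moves and the cops are to play.
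\begin{itemize}
\item In the sparse case $d^k\le n^{0.001}$. Put $T=\lfloor\log n/(100L)\rfloor$ and $H=j+16T$. The cops act in \emph{rounds}, at the times $0,3k,6k,\dots$ not exceeding $T-k$.
\item In the dense case $j$ is bounded. Put $T=0$ and $H=j$. There is a single round, at time $0$.
\end{itemize}
The number $\nu$ of rounds is $\Theta(j)$, except in the very sparse case, where it is $\Omega(\log n/\log\log n)$. So it is enough to win with $O(F/\nu)$ cops. Note that $n^{0.3}\le F/\nu\le F\le n^{0.501}$ and $\kappa d^H\le n^{0.7}$.

By Lemma \ref{chase} we may assume that the robber always moves and never backtracks. In the sparse case, put a stationary cop on each $v\in G^*$ for which $B(v,2T)$ contains a cycle. By the proof of Lemma \ref{balls}(ii), a given vertex has this property with probability at most $\kappa^2d^{4T}p+o(1/n)$. So whp this takes at most $n^{0.1}$ cops.

Fix a set $I$ of $\lceil\kappa_3F/\nu\rceil$ vertices, called \emph{homes}, where $\kappa_3$ is a large constant. Put a cop on each home in $G^*$. Homes outside $G^*$ may be treated as if they had cops too: such a cop is never sent anywhere, since he is not connected to the robber. A final team is placed by Lemma \ref{close}.

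Fix the robber's starting vertex $v$. We describe a plan for the cops at the homes, which uses auxiliary random choices. We show that it succeeds with probability $1-o(1/n)$ over $G$ and these choices. Then whp there is a successful plan for every $v$.

\medskip\noindent\emph{The robber's tree.} Reveal the search tree from $v$ to depth $H$, and assume that it satisfies Lemma \ref{balls}(i) and (iii). Call its vertices \emph{nodes}, and those at depth $H$ \emph{leaves}. No pair joining a leaf to $G'=G-B(v,H)$ has been examined. A node $y$ at depth $i$ has \emph{weight} $w(y)=Z_{H-i}(y)/d^{H-i}\le\kappa$.

The robber's first $T$ moves follow a path $u_0=v,u_1,\dots,u_T$ of the tree. There are at most $n^{0.02}$ such paths, and we analyse the plan along one of them. Decisions at time $t$ will depend on the path only through $u_0,\dots,u_t$.

\medskip\noindent\emph{The cops' regions.} For the round at time $t$, put $r_t=2j-1+t-H\ge0$. We claim that there are constants $\delta_0,\sigma>0$ such that, with probability $1-o(1/n)$, for each round at least $\delta_0|I|$ homes are \emph{equipped} as follows. The home has $D$ neighbours $x_1,\dots,x_D$. For each $b$ it has a set $R_b\subseteq V(G')$ of $\lceil\sigma d^{r_t}\rceil$ vertices, all within distance $r_t$ of $x_b$. The sets $R_b$, over all homes and all rounds, are disjoint. Here $D=\lceil\delta_0d\rceil$ in the sparse case and $D=\lceil\sqrt d\rceil$ in the dense case. Only pairs inside $G'$ are revealed in finding these sets.

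Given its size, $B(v,H)\setminus\{v\}$ is a uniformly random set. So with the required probability, at least half of the homes lie in $G'$.

In the dense case, grow disjoint trees of depth $j$ from these homes greedily. Give each root $D$ children, and every other inner vertex $\lceil d/4\rceil$ children. This uses $O(Fd^{j-1/2})=O(nL/\sqrt d)=o(n)$ vertices, so each step fails with probability $e^{-\Omega(d)}$. Take the sets $R_b$ from the last level.

In the sparse case, run a breadth-first search in $G'$ from these homes, to depth $j-15T$. Let each vertex examine only the first $n_1=n-\lceil n^{0.95}\rceil$ undiscovered vertices. If Lemma \ref{balls}(i) holds, at most $\kappa|I|d^{j-15T}\le n^{0.9}$ vertices are discovered, so we never run out. Thus, outside an event of probability $o(1/n)$, we obtain independent Galton--Watson trees with offspring distribution $\mathrm{Bin}(n_1,p)$.

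Generation $r_t$ of such a tree has mean $(1-o(1))d^{r_t}$ and second moment $O(d^{2r_t})$. By the Paley--Zygmund inequality, it has size at least $d^{r_t}/3$ with probability $\Omega(1)$. So for small $\delta_0$, a root has at least $D$ children with that many descendants $r_t$ levels below them with probability at least $4\delta_0$. Different rounds use different levels, and the claim follows from Lemma \ref{chernoff}.

\medskip\noindent\emph{Attempts.} During the plan some nodes are \emph{killed}. A node is \emph{living} if neither it nor any of its ancestors has been killed. Let $M(u_s)$ be the current number of living leaves below $u_s$, divided by $d^{H-s}$. Initially $M(u_s)\le\kappa$.

Suppose that in the round at time $t$ we have $M(u_t)\le g$. Let $m$ be an integer with $m=1$ or $m\le gd/\kappa$. An \emph{attempt} by an equipped cop who is at home goes as follows.

Each child of $u_t$ has at most $\kappa d^{H-t-1}$ leaves below it. So the children can be split greedily into $m$ groups, each having at most $N=\lceil2gd^{H-t}/m\rceil$ living leaves. Apply Lemma \ref{choice} to these $m$ sets of leaves and to the cop's sets $R_b$ for this round. The pairs involved have not been revealed before. For each picked leaf, kill its ancestor at depth $t+j$.

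If a leaf is picked, the cop moves to the chosen $x_b$. After the robber's next move, at most one picked leaf lies below the robber. The cop heads for that leaf through $R_b$, and then up the tree to the killed node, where he stays. This takes at most
\[
1+r_t+1+(H-t-j)=j+1
\]
moves in all. So he catches a robber who follows the tree to that node.

In the sparse case, if none of his picked leaves lies below $u_{t+k}$, the cop gives up by time $t+k$. He is then home before the next round. Otherwise he is \emph{spent}, and makes no more attempts.

Put $x=g\omega$. In Lemma \ref{choice} we have $pN\rho\ge2\sigma x/m$, so $q=\Omega(\min\{1,x/m\})$. In all our attempts $N\le4gd^{H-t}/m$. Call a node \emph{heavy} if its weight is at least $1/8$. All the leaves below one node at depth $t+j$ lie in the same group, so at most one of them is picked. Hence the attempt kills any given heavy living node at depth $t+j$ below $u_t$ with probability at least
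\begin{equation}\label{kill}
\frac{\mu}{32gd^j}.
\end{equation}

\medskip\noindent\emph{Stages.} The attempts are grouped into stages, with $g=\kappa,\kappa/2,\kappa/4,\dots$ in turn. Put $g_*=8\kappa F/d^j$, except in the very sparse case, where $g_*=\kappa$. We run stages as long as $g>g_*$ in the dense case, and as long as $g>\zeta$ in the sparse case. There are $O(L+\log\log n)$ stages.

First let $g>g_*$. Then $\kappa=O(1)$ and $D\ge\sqrt d$. Also $\omega>d^{-1/4}$, since otherwise $g_*\ge\kappa$. From the definition of $F$ we get $x\ge\omega/(\omega+L)\ge d^{-1/3}$. Considering $\omega\le\sqrt d$ and $\omega>\sqrt d$ separately, we also get $gd\ge\kappa L$. For a small constant $\delta$, take
\[
m=\Big\lceil\delta\Big(x+\frac L{\log(2+L/x)}\Big)\Big\rceil .
\]
If $m\ge2$, then $m\le6\delta gd\le gd/\kappa$, as required. We check that $\mu=\Omega(m)$.
\begin{itemize}
\item If $x\ge L$, then $q=\Omega(1)$.
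\item If $x<L$ and $m=1$, then $Dq=\Omega(d^{1/6})$.
\item If $x<L$ and $m\ge2$, then $m\le5\delta L/\log(2+L/x)$ and $\log(1/q)=O(\log(2+L/x))$. Hence $q^m\ge d^{-1/2}$ and $Dq^m\ge1$.
\end{itemize}

If $g\le g_*$, we are in the sparse case, and we take $m=1$. Then $\mu=\Omega(\min\{1,dx\})$.

Let $\pi_g$ be the lower bound for \eqref{kill} given by these estimates, and let the stage consist of $n_g=\lceil4/\pi_g\rceil$ attempts. Thus
\[
n_g=O(gd^j/m)\quad(g>g_*),\qquad n_g=O(gd^j+n/d^{j+1})\quad(g\le g_*).
\]
We claim that $\sum n_g=O(F)$. Among the stages with $g>g_*$, each one with $x\ge L$ costs $O(n/d^j)$. These occur only if $\kappa\omega\ge L$, and there are $O(\log(2+\omega/L))$ of them. Each one with $x<L$ costs $O((n/d^j)(x/L)\log(2+L/x))$. As $x$ halves, these costs sum to at most a constant times the value at $x=\min\{\kappa\omega,L\}$. Both totals are $O(F)$. The stages with $g\le g_*$ cost
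\[
O\big(g_*d^j+(L+\log\log n)\,n/d^{j+1}\big)=O(F).
\]
In the very sparse case this holds because $\kappa d^j$ and $n/d^{j+1}$ are at most $\sqrt{\kappa n}$.

We make the attempts in order, up to $\delta_0|I|/2$ in each round, using distinct equipped cops who are not spent. If $d<\log^4n$, we also end the round whenever a stage ends. In that case there are $O(\log\log n)=o(\nu)$ stages. So for large $\kappa_3$ all the attempts fit into the $\nu$ rounds.

\medskip\noindent\emph{The plan does not break down.} We must show that cops are always available, and that $M(u_t)\le g$ at each attempt. Stop the process if either condition fails.

In the sparse case, an attempt picks a leaf below $u_{t+k}$ with conditional probability at most $\kappa d^{H-t-k}/N\le\kappa d^{1-k}/\zeta\le\zeta$. There are $O(\nu|I|)$ attempts, and $\zeta\nu=o(1)$. So with probability $1-o(n^{-3})$ only $o(|I|)$ cops are ever spent.

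Next we show that light nodes do not matter. If $d\ge\log^4n$, then every node is heavy, by Lemma \ref{balls}(iii). In the sparse case we also have the following estimate. Suppose that $s\le i-k$, $i\le H$, and that no node deeper than $i-k$ has been killed. Apply Lemma \ref{balls}(iii) to the at most $\kappa d^{i-k-s}$ living nodes $y$ at depth $i-k$ below $u_s$. Each has $Z_k(y)\le d^k(w(y)+\eta_k)$, and $\kappa\eta_k\le\zeta$. Hence
\begin{equation}\label{count}
\#\{\text{living nodes at depth $i$ below $u_s$}\}\le(M(u_s)+\zeta)\,d^{i-s}.
\end{equation}
If $d<\log^4n$, each round lies within one stage. Apply \eqref{count} with $i=t+j$ at the start of the round at time $t$. If $t\le s\le T$ and $M(u_s)\le g$, then throughout that round the nodes at depth $t+j$ that are not heavy contribute at most $2g/8=g/4$ to $M(u_s)$.

Now fix $s\le T$ and a stage. Suppose that $M(u_s)\le g$ when the stage begins, and consider its attempts at times $t\le s$. As long as $M(u_s)>g/2$, heavy nodes at depth $t+j$ contribute at least $g/4$ to $M(u_s)$. So each attempt reduces $M(u_s)$ by at least $\pi_gg/4$ in conditional expectation. It reduces it by at most $\kappa md^{T-j}$. Over $n_g$ attempts the conditional expectations add up to at least $g$. By Azuma's inequality, the probability that the stage ends by time $s$ with $M(u_s)>g/2$ is at most
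\[
\exp\Big(-\Omega\Big(\frac{g^2d^{2j-2T}}{n_g\kappa^2m^2}\Big)\Big)\le\exp(-n^{1/5}).
\]
For the last inequality, recall that $d^{2T}\le n^{0.02}$. If $g>g_*$, then $n_g=O(gd^j/m)$ and $gd^j/m=\Omega(\min\{n/d^j,F/L\})\ge n^{0.29}$. If $g\le g_*$, then $m=1$, $g^2d^{2j}\ge n^{0.99}$ and $n_g\le n^{0.51}$.

Take a union bound over the paths, the values of $s$ and the stages. With probability $1-o(1/n)$, every stage halves the bound on $M(u_s)$ for all $s$ not less than the time at which it ends. So the plan runs to its end. At that point $M(u_T)\le g_*$ in the dense case, and $M(u_T)\le\zeta$ in the sparse case.

\medskip\noindent\emph{The capture.} At time $T$ we list the vertices at which the robber can be at time $T+j$ without having been caught. Either he is at a living node at depth $T+j$ below $u_T$, or he has left the tree. Suppose that he first leaves it on move $i$. Then $i\ge2$, and in the sparse case $i>2T$. By Lemma \ref{balls}(i) and (ii), the number of vertices he can reach in this way is at most
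\begin{equation}\label{leave}
\sum_iO(\kappa^2d^{2i}/n+\log n)\,\kappa d^{T+j-i},
\end{equation}
where the sum is over these values of $i\le T+j$.

In the dense case \eqref{leave} vanishes if $j=1$. Otherwise it is $O(\omega+d^{j-2}\log n)=O(F)$. There are at most $g_*d^j=O(F)$ living leaves. Moreover $Fd^{j+1}\ge nL=\Omega(n\log n)$. So Lemma \ref{close} applies with $r=j$ and $c=O(F)$, and the final team catches the robber.

In the sparse case \eqref{leave} is $O(\kappa^3d^{2T+2j}/n+\kappa d^{j-T}\log n)\le\zeta d^j$. By \eqref{count}, there are at most $2\zeta d^j$ living nodes at depth $T+j$ below $u_T$. Let $a$ be the least integer with $d^a\ge\zeta^{-1/3}$. At time $T+j+a$ the robber is in a known set of size at most $3\kappa\zeta d^{j+a}\le\zeta^{1/2}\sqrt n$. Put $c=\lceil\zeta^{1/4}\sqrt n\rceil$ and $r=j+a$. Since $d^{j+1}\ge\sqrt{n/\kappa}$, for large $A_0$ we have
\[
c/\Lambda\ge\zeta^{1/2}\sqrt n,\qquad cd^{r+1}\ge\zeta^{-1/12}n/\sqrt\kappa\ge\Lambda n\log n,\qquad c=O(F/\nu).
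\]
So again the final team catches the robber, by Lemma \ref{close}.
\end{proof}

\begin{cor}\label{all}
Fix $\varepsilon>0$. If $\varepsilon\log n\le d\le(1-\varepsilon)n$, then whp $c(G^*)=\Theta(\Phi)$. If $2\le d\le(1-\varepsilon)n$, then whp $c(G(n,p))=\Theta(ne^{-d}+\Phi)$. If $d\le2$, then whp $c(G(n,p))=\Theta(n)$.
\end{cor}

\begin{proof}
For $d\le n^{2/3}$ the first assertion follows from Theorems \ref{lower} and \ref{upper}. For $d>n^{2/3}$ we have $\Phi=\Theta(p^{-1}\log n)$, and the result is known \cite{BPW}. We recall the argument. A fixed set of $\lceil2p^{-1}\log n\rceil$ vertices is whp dominating. For the lower bound, let $c$ be the largest integer with $(1-p)^c\ge n^{-0.1}$. Given $v$ and a $c$-set $C$ not containing $v$, the probability that $v$ has no neighbour outside $B(C,1)$ is at most $\exp(-n^{0.56})$. There are $\exp(O(n^{1/3}\log^2n))$ such pairs $(v,C)$. So whp the robber can always move out of reach.

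If $d$ is bounded, there are whp $\Theta(n)$ isolated vertices, and each needs a cop. If $d\to\infty$, standard first and second moment estimates show that whp there are $ne^{-d}+o(ne^{-d}+\Phi)$ isolated vertices, and $o(ne^{-d}+\Phi)$ other vertices outside $G^*$. It remains to add $c(G^*)$. For $d\ge\frac1{10}\log n$ this is $\Theta(\Phi)$. For smaller $d$, both $c(G^*)$ and $\Phi$ are $O(\sqrt n)=o(ne^{-d})$, by Theorem \ref{upper}.
\end{proof}

\section{Open questions}

For the giant component with $d=o(\log n)$, our bounds differ by a power of $\log n$.

{\bf Question 1.} What is the order of magnitude of $c(G^*)$ when $d>1$ is constant?

The answer need not be $\Phi$. In this range some vertices have balls much larger than the average, and these may be better homes for the cops. This difficulty does not arise in regular graphs. There the formula for $\Phi$ suggests an improvement of the bound in \cite{PW2}, which we have not proved.

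{\bf Question 2.} For fixed $d\ge3$, is the cop-number of a random $d$-regular graph whp $\Theta(\sqrt n/\log n)$?

Finally, we have made no attempt to find the constants.

{\bf Question 3.} If $d=n^\alpha$ with $0<\alpha<1$ fixed, does $c(G(n,p))/\Phi$ converge in probability, and if so, to what?

\end{document}
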